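\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ocal{\mathcal{O}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Ccal{\mathcal{C}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Scal{\mathcal{S}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\I{\mathrm{i}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE Proper holomorphic embeddings into\\[1mm] complements of ample divisors}
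\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $D$ be a smooth ample divisor in a projective manifold $Y$ of dimension $n\ge 2$. Suppose that $D$ is an Oka manifold covered by rational or elliptic curves, for example a rationally connected manifold, an elliptic curve, or a K3 surface. We show that every continuous map from a Stein manifold of dimension $d<n$ to $X=Y\setminus D$ is homotopic to a proper holomorphic map, which can be chosen an immersion if $2d\le n$ and an embedding if $2d<n$. Moreover, every compact holomorphically convex set in $X$ has Oka complement. In particular, every open Riemann surface immerses properly into the complement of a smooth plane cubic.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Stein manifold, Oka manifold, ample divisor, proper holomorphic embedding

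\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32Q56, 32H35, 32Q40; 32E10, 32E30}
\end{quote}

\section{Introduction}\label{sec:intro}

A complex manifold $X$ is an {\em Oka manifold} if every holomorphic map to $X$ from a neighborhood of a compact convex set $K\subset\C^m$ is a uniform limit on $K$ of entire maps $\C^m\to X$. Continuous maps from Stein manifolds to such a manifold can be deformed to holomorphic ones (see \cite[Chap.\ 5]{Fbook}). It is much harder to obtain {\em proper} holomorphic maps. For $X=\C^n$ they are provided by the classical theorems of Remmert, Bishop \cite{Bishop} and Narasimhan \cite{Narasimhan}. These have been extended to Stein manifolds with very large automorphism groups.

\begin{theorem}\label{th:known}
{\rm (Andrist, Forstneri\v c, Ritter and Wold \cite{AFRW}; Forstneri\v c \cite{F19}.)}
Suppose that $S$ and $X$ are Stein manifolds and $X$ has the density property or the volume density property. Then every homotopy class of maps $S\to X$ contains a proper holomorphic embedding if $2\dim S<\dim X$, and a proper holomorphic immersion if $2\dim S=\dim X$.
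\end{theorem}

The case of Riemann surfaces is due to Andrist and Wold \cite{AW}. The question of what happens for other Stein Oka targets was raised in \cite{AFRW}. The supply of such targets has recently grown a great deal. An, Du, Guo, Wang and Xie \cite{ADGWX} proved that the complement of a smooth hypersurface in $\PP^n$ is Oka precisely when the degree is at most $n+1$, and they also treated complements of rationally connected ample divisors. The proof of Theorem \ref{th:known} rests on approximation by automorphisms and gives no information on these manifolds in general. To our knowledge, neither density property is known even for the complement of a smooth plane cubic.

Here we establish the embedding theorem for a large class of divisor complements, without using any automorphisms. We say that a projective manifold $D$ is {\em covered by elliptic curves} if there are a smooth projective morphism $\Ccal\to B$ of connected algebraic manifolds, whose fibres are connected curves of genus one, and a dominant morphism $\Ccal\to D$ which is nonconstant on the fibres. The image curves may be singular or rational, so uniruled manifolds are included.

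\begin{theorem}\label{th:main}
Let $Y$ be a connected projective manifold of dimension $n\ge2$, let $D\subset Y$ be a smooth ample divisor, and set $X=Y\setminus D$. Assume that $D$ is an Oka manifold covered by elliptic curves. If $S$ is a Stein manifold of dimension $1\le d<n$, then every continuous map $f\colon S\to X$ is homotopic to a proper holomorphic map $\tilde f\colon S\to X$.

The map $\tilde f$ can be chosen an immersion with simple double points if $2d=n$, and an embedding if $2d<n$. In these two cases, if $f$ is holomorphic near a compact $\Ocal(S)$-convex set $K$, then $\tilde f$ can also be chosen as close to $f$ as desired on $K$.
\end{theorem}

By simple double points we mean that all self-intersections are transverse and no point has three preimages. The main step is the following result. The corresponding statement for Stein manifolds with the density property is a theorem of Kusakabe \cite{Kusakabe}; see also Forstneri\v c and Kusakabe \cite{FK} for Oka neighborhoods of the zero section in positive line bundles.

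\begin{theorem}\label{th:Oka}
If $X$ is as in Theorem \ref{th:main}, then $X\setminus L$ is an Oka manifold for every compact $\Ocal(X)$-convex set $L\subset X$, including the empty set.
\end{theorem}

The hypothesis on $D$ is clearly satisfied by elliptic curves. It holds for rationally connected manifolds, and hence for Fano manifolds, by \cite[Theorem 1.10]{ADGWX}. It also holds for projective K3 surfaces, which are Oka by \cite{K3} and are covered by elliptic curves by a theorem of Bogomolov and Mumford (see \cite{MoriMukai} or \cite[Chap.\ 13]{Huybrechts}). The adjunction formula thus gives the following examples.

\begin{corollary}\label{cor:examples}
The conclusions of Theorems \ref{th:main} and \ref{th:Oka} hold for $X=Y\setminus D$, where $n=\dim Y\ge 2$ and $D$ is a smooth divisor, in each of the following cases:
\begin{itemize}
\item[\rm (a)] $D$ and $-(K_Y+D)$ are ample; for example, $Y=\PP^n$ and $\deg D\le n$.
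\item[\rm (b)] $Y$ is a del Pezzo surface or a Fano threefold and $D$ is anticanonical; for example, $D$ is a cubic in $\PP^2$ or a quartic in $\PP^3$.
\end{itemize}
\end{corollary}

In dimension two we obtain a complete answer.

\begin{corollary}\label{cor:surfaces}
The following are equivalent for the complement $X$ of a smooth ample curve $D$ in a smooth connected projective surface.
\begin{itemize}
\item[\rm (a)] The genus of $D$ is at most one.
\item[\rm (b)] Every open Riemann surface admits a proper holomorphic immersion into $X$.
\item[\rm (c)] There is a proper holomorphic map $\C\setminus\Z\to X$.
\item[\rm (d)] Every compact $\Ocal(X)$-convex set in $X$ has Oka complement.
\end{itemize}
\end{corollary}

Two questions remain unanswered. We do not know whether it suffices in Theorems \ref{th:main} and \ref{th:Oka} to assume that $D$ is Oka. We also do not settle the case of a general hypersurface of degree $n+1$ in $\PP^n$ when $n\ge4$.

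Sect.\ \ref{sec:prelim} contains the tools that we need, in particular the local characterization of Oka manifolds from \cite{ADGWX}. In Sect.\ \ref{sec:mainlemma} we prove the main lemma. It says that an elliptic curve moving freely in $D$ can be unrolled and pushed off $D$, giving families of entire curves in an arbitrarily thin punctured neighborhood of $D$. These curves are glued from infinitely many annuli. Positivity of the normal bundle makes the distance from $D$ decay like a Gaussian along the chain, so the gluing errors are summable. In Sect.\ \ref{sec:proofs} we compare two such families and obtain a local contraction towards $D$. It reduces approximation problems in $X\setminus L$ to approximation problems in $D$, and the theorems follow.

\begin{remark}
The condition $d<n$ in Theorem \ref{th:main} is optimal. A proper holomorphic map from the ball of $\C^n$ to $X$ would be a finite branched covering, and symmetric functions of the coordinates on its fibres would give a nonconstant bounded holomorphic function on $Y\setminus D$.
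\end{remark}

\section{Preliminaries}\label{sec:prelim}

We write $\D_R=\{t\in\C:|t|<R\}$ and $\D=\D_1$. A map is called holomorphic on a compact set if it is holomorphic in a neighborhood of that set. Let $\Omega$ be a complex manifold of dimension $n$.

\begin{definition}[{\cite[Definition 1.2]{ADGWX}}]\label{def:LAP}
The manifold $\Omega$ has the {\em local approximation property} (LAP) at $x\in\Omega$ if there are a neighborhood $V$ of $x$, numbers $r>0$ and $R_\nu\to\infty$, and holomorphic maps $h_{j,\nu}\colon V\times\D_{R_\nu}\to\Omega$ $(j=1,\ldots,n)$ with $h_{j,\nu}(y,0)=y$ which converge locally uniformly on $V\times\D_r$ to maps $h_j$ such that the vectors $\partial_th_j(x,0)$ form a basis of $T_x\Omega$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{ADGWX}}]\label{th:LAP}
A complex manifold is Oka if and only if it has LAP at every point.
\end{theorem}

A {\em special planar pair} is a pair $\Delta\subset\Delta'=\Delta\cup E$, where $\Delta,\Delta',E\subset\C$ are closed Jordan discs with piecewise smooth boundaries and $\Delta\cap E$ is an arc in $b\Delta\cap bE$. Given such a pair and a closed polydisc $P$ of any dimension, let $\Acal=\Acal(\Delta,\Delta',P)$ be the class of holomorphic maps $\Delta\times P\to\Omega$ which are uniform limits on $\Delta\times P$ of holomorphic maps $\Delta'\times P\to\Omega$. The following is a case of the scalar substitution lemma \cite[Lemma 3.2]{ADGWX}.

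\begin{lemma}\label{lem:subst}
Let $V\subset\Omega$ be open, and let $h_\nu\colon V\times\D_{R_\nu}\to\Omega$ be holomorphic maps, with $h_\nu(y,0)=y$ and $R_\nu\to\infty$, which converge locally uniformly on $V\times\D_r$ to a map $h$. If $g\in\Acal$ has range in $V$ and $\varphi\colon\Delta\times P\to\D_r$ is holomorphic, then $h(g,\varphi)\in\Acal$.
\end{lemma}

For a holomorphic map $h\colon V\times\C\to\Omega$ with $h(y,0)=y$, the lemma applies with $h_\nu=h$ and any $r$. The next notion is a version of the local extension condition from \cite{K3,ADGWX}.

\begin{definition}
An open set $O\subset\Omega$ is an {\em extension set} if every holomorphic map $\Delta\times P\to O$ belongs to $\Acal(\Delta,\Delta',P)$, for all special planar pairs and all closed polydiscs. We denote by $G(\Omega)$ the union of all extension sets in $\Omega$.
\end{definition}

Propagation along discs, as in part (b) of the following lemma, is also used in \cite{K3,ADGWX}. We include a proof of the statement that we need. The subdivision argument goes back to Alarc\'on and Forstneri\v c \cite{AF}.

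\begin{lemma}\label{lem:disc}
{\rm (a)} A point lies in $G(\Omega)$ if and only if $\Omega$ has LAP at this point.

\noindent{\rm (b)} If $f\colon\overline\D\to\Omega$ is holomorphic and $f(b\D)\subset G(\Omega)$, then $f(0)\in G(\Omega)$.
\end{lemma}

\begin{proof}
Assume that LAP holds at $x$. The map
\[
 (t_1,\ldots,t_n)\longmapsto h_n(\cdots h_2(h_1(x,t_1),t_2)\cdots,t_n)
\]
takes a small polydisc biholomorphically onto a neighborhood $O$ of $x$, with all partial compositions having range in $V$. Constant maps belong to $\Acal$, so $n$ applications of Lemma \ref{lem:subst} show that $O$ is an extension set.

It remains to prove that LAP holds at $f(0)$ when $f$ is as in (b). This gives (b) and, for constant $f$, the other implication in (a).

The graph of $f$ has a Stein neighborhood \cite{Siu} and $f^*T\Omega$ is trivial. Composing flows of vertical vector fields, we find a holomorphic map $F(t,v)$, defined for $t$ near $\overline\D$ and $v$ near $0\in\C^n$, such that $F(t,0)=f(t)$ and each $F(t,\cdot)$ is biholomorphic onto its image. Set $f_a(t,v)=F(t,v+ta)$. Choose $\theta_0<\cdots<\theta_q=\theta_0+2\pi$, with $q\ge2$, such that $f$ maps each arc $I_k=\{e^{\I\theta}:\theta_{k-1}\le\theta\le\theta_k\}$ into an extension set $O_k$. There is a closed polydisc $P\subset\C^n$ centered at $0$ such that, for all small $a\in\C^n$, the map $f_a$ is defined near $\overline\D\times 2P$ and $f_a(I_k\times2P)\subset O_k$.

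We claim that for every $R>2$, the map $f_a$ is a uniform limit on $\D\times\mathring P$ of holomorphic maps $g\colon\D_R\times\mathring P\to\Omega$. This implies LAP at $f(0)$. Indeed, the vectors $\partial_tf_a(0,0)$ fill an open set as $a$ varies, so they contain a basis. Furthermore, a close approximant $g$ is put in the form required by Definition \ref{def:LAP} by inverting $v\mapsto g(0,v)$ on a fixed neighborhood of $f(0)$.

Let $E$ be the union of $\overline\D$ and the segments $[1,R]e^{\I\theta_k}$. By Mergelyan's theorem there is a polynomial $\chi$ which is as close as we wish on $E$ to the radial retraction $E\to\overline\D$. Set $\Phi(t,v,v')=f_a(\chi(t),v+v')$ for $v,v'\in P$. For $\epsilon>0$ let
\[
 B_k^\epsilon=\{re^{\I\theta}: 1+\epsilon\le r\le R,\ \ \theta_{k-1}+\epsilon\le\theta\le\theta_k-\epsilon\}.
\]
Let $A=\D_R\setminus\bigcup_kB_k^{2\epsilon}$, let $B$ be the interior of $\bigcup_kB_k^\epsilon$, and let $C_k$ be the closure of $B_k^\epsilon\setminus B_k^{2\epsilon}$. If $\epsilon$ is small, then $\Phi$ is holomorphic on $\overline A\times P\times P$ and maps $C_k\times P\times P$ into $O_k$. Since $C_k\subset B_k^\epsilon$ is a special planar pair, we can approximate $\Phi$ on these sets by a holomorphic map $\Phi'\colon\overline B\times P\times P\to\Omega$. For $t\in A\cap B$ we then have
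\[
 \Phi'(t,v,v')=\Phi\bigl(t,v,v'+c(t,v,v')\bigr),
\]
where $c$ is holomorphic and arbitrarily small.

The closures of $A\setminus B$ and $B\setminus A$ are disjoint. Hence a cutoff function and the Cauchy transform in $t$ give linear operators $R_A,R_B$, bounded in the sup norms, which split each bounded holomorphic map $u$ on $(A\cap B)\times\mathring P$ as $u=R_Au-R_Bu$, with terms holomorphic on $A\times\mathring P$ and $B\times\mathring P$. For small $c$, the Cauchy estimates and the contraction principle give a solution of $u=c(\cdot,\cdot,R_Bu)$ with $\sup|u|\le\sup|c|$. The maps $\Phi(\cdot,\cdot,R_Au)$ and $\Phi'(\cdot,\cdot,R_Bu)$ agree over $A\cap B$. Since $A\cup B=\D_R$, together they form the required map $g$.
\end{proof}

We turn to two simple facts concerning the divisor.

\begin{lemma}\label{lem:tube}
Let $D$ be a smooth closed hypersurface in a complex manifold $U$, and let $F\colon M\to D$ be a holomorphic map from a Stein manifold with $H^2(M;\Z)=0$. There is a holomorphic map $\Psi$ from a neighborhood of $M\times\{0\}\subset M\times\C$ to $U$ such that
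\[
 \Psi(x,0)=F(x),\qquad \partial_w\Psi(x,0)\notin TD,\qquad \Psi^{-1}(D)=M\times\{0\}.
\]
\end{lemma}

\begin{proof}
The normal bundle of $D$ pulls back to a trivial bundle on $M$. By Cartan's Theorem B, a nowhere vanishing section lifts to a section of $F^*TU$, and this extends to a vertical holomorphic vector field on a Stein neighborhood of the graph of $F$ in $M\times U$. Take its flow for time $w$, starting on the graph, and shrink the domain.
\end{proof}

\begin{lemma}\label{lem:free}
Let $D$ be a connected projective manifold covered by elliptic curves. There is a proper algebraic subset $Z\subset D$ with the following property. For every $p\in D\setminus Z$ there are a ball $W\subset\C^m$ centered at $0$ (possibly $m=0$), a holomorphic function $\tau$ on $W$ with $\Im\tau>0$, and a holomorphic submersion $F\colon\C\times W\to D$ such that $F(0,0)=p$, the map $F(\cdot,0)$ is nonconstant, and
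\begin{equation}\label{eq:periodic}
 F(t+1,z)=F(t+\tau(z),z)=F(t,z).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find a covering family $\Ccal\to B$ for which $\phi\colon\Ccal\to D$ is a submersion. We then take $Z=D\setminus\phi(\Ccal)$ and uniformize the fibres over a small ball in $B$, using as origin a local section through a point of $\phi^{-1}(p)$.

If $D$ is uniruled, let $B$ be a component of the space of nonconstant free morphisms $\PP^1\to D$. It is smooth, and evaluation at any point of $\PP^1$ is a submersion $B\to D$ (see \cite[II.3.5 and IV.1.9]{Kollar}). Take $\Ccal=E\times B$, where $E$ is an elliptic curve with a nonconstant map to $\PP^1$.

If $D$ is not uniruled, start with any covering family. After replacing $B$ by a suitable locally closed subvariety, $\phi$ is dominant and generically finite. Its Jacobian is a section of $K_\Ccal\otimes\phi^*K_D^{-1}$ which does not vanish identically on a general fibre $E$. The bundle $K_\Ccal|_E$ is trivial. We have $\deg\phi^*K_D|_E\ge0$, since otherwise $D$ would be uniruled by the theorem of Miyaoka and Mori \cite{MiyaokaMori}. Hence the Jacobian has no zeros on $E$, and it remains to shrink $B$.
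\end{proof}

Finally, we state the two results which produce proper maps. The first is \cite[Theorem 1.3]{F23}.

\begin{theorem}\label{th:Okadomain}
Let $\Omega$ be an Oka domain in a complex manifold $X$, and let $K$ be a compact $\Ocal(S)$-convex set in a Stein manifold $S$. Let $f\colon S\to X$ be a continuous map which is holomorphic on $K$ and maps $S\setminus\mathring K$ into $\Omega$. Then $f$ is homotopic, through maps arbitrarily close to $f$ on $K$, to a holomorphic map $S\to X$ which takes $S\setminus\mathring K$ into $\Omega$.
\end{theorem}

The second is due to Drinovec Drnov\v sek and Forstneri\v c. Its two alternatives are special cases of conditions (a) and (b) in \cite[Theorem 1.1]{DDF}. The lower bound on $\rho\circ g$ is furnished by their construction; compare its use in \cite{AFRW,F19}.

\begin{theorem}\label{th:push}
Let $\rho$ be a strongly plurisubharmonic Morse exhaustion function on a Stein manifold $X$ of dimension $n$. Let $M$ be a relatively compact, smoothly bounded, strongly pseudoconvex open set in a Stein manifold of dimension $d<n$, and let $f\colon\overline M\to X$ be holomorphic. Assume that $2d\le n$, or that $\rho$ has no critical values in $[\min_{bM}\rho\circ f,\infty)$. Then, for every $\epsilon>0$, the map $f$ can be approximated uniformly on compacts in $M$ by proper holomorphic maps $g\colon M\to X$ with $\rho\circ g>\rho\circ f-\epsilon$.
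\end{theorem}

\section{The main lemma}\label{sec:mainlemma}

The following lemma supplies entire curves in any punctured neighborhood of the divisor.

\begin{lemma}\label{lem:main}
Let $D$ be a smooth closed hypersurface in a complex manifold $U$. Let $W\subset\C^m$ be a ball centered at $0$, and let $\tau$ be a holomorphic function on $W$ with $\Im\tau>0$. Assume that
\begin{itemize}
\item[\rm (a)] $F\colon\C\times W\to D$ is a holomorphic submersion satisfying \eqref{eq:periodic}, and
\item[\rm (b)] the normal bundle of $D$, pulled back by $F(\cdot,0)$ to $\C/(\Z+\tau(0)\Z)$, has degree $\delta>0$.
\end{itemize}
Then there are a neighborhood $W'$ of the origin in $\C^m\times\C$ and holomorphic maps $H_0,H_1\colon\C\times W'\to U$ such that, for $k=0,1$,
\begin{itemize}
\item[\rm (i)] $H_k(t,z,0)=F(t,z)$,
\item[\rm (ii)] $H_k(t,z,w)\notin D$ whenever $w\ne0$, and
\item[\rm (iii)] $\partial_wH_1(t,z,0)\equiv e^{2\pi\I t}\,\partial_wH_0(t,z,0)\not\equiv0$ modulo $TD$ for all $(t,z)$ near the origin.
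\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\tau$ by a positive integer multiple, and $\delta$ by the same multiple, we may assume that $T:=\Im\tau(0)\ge2$. Put $\T=\C/\Z$ and regard $F$ as a map on the Stein manifold $M=\T\times W$, whose points we denote by $x=(s,z)$. Then $F\circ\Theta=F$, where $\Theta(s,z)=(s-\tau(z),z)$. Fix $k\in\{0,1\}$.

\smallskip\noindent{\em Step 1: The transition map.}
Let $\Psi$ be given by Lemma \ref{lem:tube}. It is a submersion along $M\times\{0\}$. Choose a holomorphic subbundle $\mathcal V\subset M\times\C^{m+2}$ complementary to $\ker d\Psi_{(x,0)}$. The map $(x,v)\mapsto(x,\Psi((x,0)+v))$ takes a neighborhood of the zero section of $\mathcal V$ biholomorphically onto a neighborhood of the graph of $F$ in $M\times U$. Inverting it gives a holomorphic map $\sigma$ near the graph, with values in $M\times\C$, such that $\Psi(\sigma(x,y))=y$ and $\sigma(x,F(x))=(x,0)$. The map $\Gamma(x,w)=\sigma(\Theta(x),\Psi(x,w))$ is defined near $M\times\{0\}$ and satisfies
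\begin{equation}\label{eq:transition}
 \Psi\circ\Gamma=\Psi,\qquad \Gamma(x,0)=(\Theta(x),0).
\end{equation}

Write the last component of $\Gamma$ as $w\,g(x,w)$. Let $\mathbf n(x)\neq0$ be the class of $\partial_w\Psi(x,0)$ in the normal bundle of $D$. Differentiation of \eqref{eq:transition} gives $\mathbf n(x)=g(x,0)\,\mathbf n(\Theta(x))$, so $g(x,0)\neq0$. A nonzero meromorphic section of the bundle in (b) has the form $\vartheta(s)\mathbf n(s,0)$, where $\vartheta$ is meromorphic on $\T$ and
\[
 g(s,0,0)=\vartheta(s-\tau(0))/\vartheta(s).
\]
By the argument principle, the winding number of $g(\cdot,0,0)$ along a horizontal circle in $\T$, oriented by increasing $\Re s$, equals $\delta$.

Choose $r>0$ so small that $\Psi$ and $\Gamma$ are holomorphic, and $g$ has no zeros, on the compact set
\[
 Q=\{(s,z,w): -1\le\Im s\le T+2,\ |z|\le r,\ |w|\le r\},
\]
and that $|\tau(z)-\tau(0)|<1/4$ for $|z|\le r$. On $Q$ we have
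\begin{equation}\label{eq:Gamma}
 \Gamma(s,z,w)=\Bigl(s-\tau(z)+R_1,\ \ z+R_2,\ \ w\exp\bigl(2\pi\I\delta s+\gamma(s,z)+R_3\bigr)\Bigr),
\end{equation}
where $\gamma$ and $R=(R_1,R_2,R_3)$ are holomorphic and $|R(s,z,w)|\le C|w|$. Here and below, $C$ denotes constants depending only on the data fixed so far.

\smallskip\noindent{\em Step 2: A linear problem on a chain of annuli.}
Consider the annuli
\[
 A=\{s\in\T:-\tfrac12<\Im s<T+1\},\qquad B=\{s\in\T:|\Im s-T|<1\}\subset A .
\]
Write a bounded holomorphic function $c$ on $B$, possibly vector valued, as $c=\langle c\rangle+c^++c^-$. Here $\langle c\rangle$ is the constant term of its Laurent series in $e^{2\pi\I s}$, while $c^+$ and $c^-$ collect the positive and the negative powers. The Cauchy estimates show that $c^\pm$ extends to $\{\pm(\Im s-T)>-1\}$, and on this set
\begin{equation}\label{eq:Laurent}
 |c^\pm(s)|\le C\,\|c-\langle c\rangle\|_B\; e^{\mp2\pi(\Im s-T)},
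\end{equation}
where $\|\cdot\|_B$ is the sup norm. (The estimate is immediate for $\pm(\Im s-T)\ge0$. On the remaining part use $c^\pm=c-\langle c\rangle-c^\mp$.)

Let $\tau_j$ $(j\in\Z)$ be complex numbers with $|\tau_j-\tau(0)|<1/4$, and set $t_0=0$ and $t_{j+1}=t_j+\tau_j$ for all $j\in\Z$. The annuli $A+t_j$ cover $\T$, only consecutive ones intersect, and $A\cap(A+\tau_j)\subset B$. Let $(c_j)_{j\in\Z}$ be bounded holomorphic functions on $B$ with $\sup_j\|c_j-\langle c_j\rangle\|_B<\infty$. Define constants by $m_0=0$ and $m_{j+1}=m_j+\langle c_j\rangle$, and let $\Scal(c_j)$ denote the sequence of functions
\begin{equation}\label{eq:S}
 u_j(s)=m_j+\sum_{\nu<j}c_\nu^+(s+t_j-t_\nu)-\sum_{\nu\ge j}c_\nu^-(s+t_j-t_\nu),\qquad s\in A.
\end{equation}
By \eqref{eq:Laurent} the series converge uniformly on $A$, and
\begin{equation}\label{eq:est}
 \|u_j-m_j\|_A\le C\sum_{\nu\in\Z}e^{-|\nu-j|}\,\|c_\nu-\langle c_\nu\rangle\|_B.
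\end{equation}
Subtracting the formulas for $j+1$ and $j$ gives
\begin{equation}\label{eq:jump}
 u_{j+1}(s-\tau_j)=u_j(s)+c_j(s),\qquad s\in A\cap(A+\tau_j).
\end{equation}

\smallskip\noindent{\em Step 3: Solving the gluing equations with prescribed errors.}
Consider the Banach space of sequences $c=(c_j)_{j\in\Z}$ of holomorphic maps
\[
 c_j=(c_{j,1},c_{j,2},c_{j,3})\colon B\to\C\times\C^m\times\C,\qquad \|c\|=\sum_j\|c_j\|_B<\infty.
\]
These maps will take the place of the error term $R$ in \eqref{eq:Gamma}. Let $\|c\|<\eta$ and $|z|<\eta$, where $\eta>0$ is small. Put
\[
 z_0=z,\qquad z_{j+1}=z_j+\langle c_{j,2}\rangle,\qquad \tau_j=\tau(z_j),\qquad k_j=k+j\delta .
\]
Since $|z_j|<2\eta$, the numbers $\tau_j$ are admissible in Step 2. Using the corresponding operator $\Scal$ we define, in this order,
\begin{equation}\label{eq:abl}
\begin{aligned}
 (b_j)&=z+\Scal(c_{j,2}),\\
 (a_j)&=\Scal(\tau_j-\tau\circ b_j+c_{j,1}),\qquad\quad x_j(s)=(s+a_j(s),b_j(s)),\\
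 (\lambda_j)&=\Scal\bigl(2\pi\I k_{j+1}\tau_j+2\pi\I\delta a_j+\gamma\circ x_j+c_{j,3}\bigr).
\end{aligned}
\end{equation}
Let us check that this makes sense. By \eqref{eq:est} we have $\sum_j\|b_j-z_j\|_A\le C\eta$. Hence $\|b_j\|_A\le r$ for small $\eta$, and $\sum_j\|\tau_j-\tau\circ b_j\|_A\le C\eta$. It follows that $\|a_j\|_A\le C\eta$ for all $j$. We now fix $\eta$ so small that also $\|a_j\|_A\le1/2$. Then $x_j(A)\times\{0\}\subset Q$, and the data in the last line of \eqref{eq:abl} differ from the constants $2\pi\I k_{j+1}\tau_j$ by uniformly bounded functions.

Let $m_j$ be the constant term of $\lambda_j$. Then $\|\lambda_j-m_j\|_A\le C$ by \eqref{eq:est}, and
\[
 \bigl|\Re m_{j+1}-\Re m_j+2\pi k_{j+1}\Im\tau_j\bigr|\le C.
\]
We now use assumption (b). Since $\delta\ge1$ and $1<\Im\tau_j<T+1$, the difference $\Re m_{j+1}-\Re m_j$ is at most $-2\pi j+C$ for $j\ge0$, and at least $2\pi|j|-C$ for $j<0$. As $m_0=0$, we get $\Re m_j\le-\pi j^2+C|j|$ for all $j\in\Z$. The nowhere vanishing functions
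\[
 e_j(s)=\exp\bigl(2\pi\I k_js+\lambda_j(s)\bigr),\qquad s\in A,
\]
therefore satisfy
\begin{equation}\label{eq:Gauss}
 \|e_j\|_A\le e^{-\pi j^2+C(1+|j|)}\le C_1e^{-|j|},
\end{equation}
with $C_1$ independent of $c$, $z$ and $j$. For $|w|<r/C_1$ we thus obtain holomorphic maps
\[
 \xi_j=(x_j,\,w\,e_j)\colon A\to Q,\qquad j\in\Z .
\]

\smallskip\noindent{\em Step 4: The fixed point.}
Define $\Ncal(c)_j=R\circ\xi_j|_B$. By \eqref{eq:Gauss},
\begin{equation}\label{eq:N}
 \|\Ncal(c)_j\|_B\le C|w|e^{-|j|}\qquad\text{whenever }\|c\|<\eta.
\end{equation}
If $z$, $w$ and the functions $c_j$ depend holomorphically on finitely many parameters, then so do all objects constructed from them, since the series \eqref{eq:S} converge uniformly. Let $\|c\|,\|c'\|\le\eta/4$ and $c\neq c'$. Applying the Schwarz lemma to $\zeta\mapsto\Ncal(c+\zeta(c'-c))_j(s)$ on the disc $|\zeta|<3\eta/(4\|c'-c\|)$ and summing over $j$, we get
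\[
 \|\Ncal(c')-\Ncal(c)\|\le C\eta^{-1}|w|\,\|c'-c\|.
\]
Together with \eqref{eq:N} this shows that $\Ncal$ maps the ball $\|c\|\le\eta/4$ to itself, with Lipschitz constant at most $1/2$, for all $(z,w)$ in a neighborhood $W'$ of the origin. Its fixed point $c$ is the uniform limit of the iterates $\Ncal^\nu(0)$. Hence each $c_j$ is holomorphic in $(s,z,w)$, and $c=0$ when $w=0$.

For this $c$ we have $c_j=R\circ\xi_j$ on $B$. Let $s\in A\cap(A+\tau_j)$. By \eqref{eq:jump} and \eqref{eq:abl}, the three components of $\xi_{j+1}(s-\tau_j)$ are
\begin{gather*}
 s+a_j-\tau(b_j)+c_{j,1},\qquad b_j+c_{j,2},\\
 w\,e_j\exp\bigl(2\pi\I\delta(s+a_j)+\gamma(x_j)+c_{j,3}\bigr),
\end{gather*}
all functions being evaluated at $s$. In view of \eqref{eq:Gamma} this says that $\xi_{j+1}(s-\tau_j)=\Gamma(\xi_j(s))$. Since $\Psi\circ\Gamma=\Psi$, the formula
\[
 H_k(t,z,w)=\Psi\bigl(\xi_j(t-t_j)\bigr),\qquad t\in A+t_j,
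\]
defines a map $\T\times W'\to U$, which we lift to $\C\times W'$. It is holomorphic because $t_j$ and $\xi_j$ depend holomorphically on $(z,w)$.

Condition (ii) holds because $e_j$ has no zeros and $\Psi^{-1}(D)=\{w=0\}$. When $w=0$ we have $c=0$, so $b_j=z$, $a_j=0$ and $t_j=j\tau(z)$; this gives (i). Finally, for $t\in A$ the class of $\partial_wH_k(t,z,0)$ modulo $TD$ is
\[
 e^{2\pi\I kt+\lambda_0(t)}\,\mathbf n(t,z),
\]
where $\lambda_0$ is computed for $c=0$. This function does not depend on $k$, since $k$ enters \eqref{eq:abl} only through constant terms and $m_0=0$. This proves (iii).
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We first combine Lemma \ref{lem:main} with the Oka property of the divisor.

\begin{lemma}\label{lem:infinity}
Let $Y$ and $D$ be as in Theorem \ref{th:main}, and let $Z\subset D$ be as in Lemma \ref{lem:free}. Let $U\subset Y$ be an open neighborhood of $D$. Then every point $p\in D\setminus Z$ has a neighborhood $V\subset U$ such that $V\setminus D$ is an extension set in $\Omega=U\setminus D$.
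\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{lem:free}. Since $D$ is ample and $F(\cdot,0)$ is nonconstant, Lemma \ref{lem:main} gives maps $H_0,H_1$ with range in $U$. Choose a linear subspace $\Pi\subset\C\times\C^m$ of dimension $n-1$ on which $dF_0$ is an isomorphism. The restriction of $H_k$ to $\Pi\times\C$ is biholomorphic near the origin. Let $\sigma_k$ be its inverse, defined on a neighborhood $V_0$ of $p$, and set
\[
 h_k(y,t)=H_k\bigl(\sigma_k(y)+(t,0,0)\bigr),\qquad y\in V_0,\ t\in\C.
\]
Then $h_k(y,0)=y$, and $h_k$ maps $(V_0\setminus D)\times\C$ into $\Omega$. On $V_0\cap D$ we have $\sigma_0=\sigma_1$, and hence $h_0=h_1$.

Fix $t_*=\I\epsilon$, with $\epsilon>0$ so small that the maps $\theta_k=h_k(\cdot,t_*)$ have invertible differentials at $p$, and shrink $V_0$ so that they are injective. Consider a class $\Acal=\Acal(\Delta,\Delta',P)$ for the manifold $\Omega$. Apply Lemma \ref{lem:subst} to $h_k$ with $\varphi=t_*$, and to $(y,t)\mapsto h_k(\theta_k^{-1}(y),t_*+t)$ with $\varphi=-t_*$. It shows that for any holomorphic map $g\colon\Delta\times P\to V_0\setminus D$,
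\begin{equation}\label{eq:iff}
 g\in\Acal\ \Longleftrightarrow\ \theta_k\circ g\in\Acal .
\end{equation}

The map $\Lambda=\theta_0^{-1}\circ\theta_1$ is defined near $p$ and fixes $D$ pointwise. By Lemma \ref{lem:main} (iii), the maps induced by $\theta_1$ and $\theta_0$ on the normal bundle of $D$ differ by the factor $\mu=e^{2\pi\I t_*}\in(0,1)$. In coordinates $(x,w)\in\C^{n-1}\times\C$ centered at $p$ with $D=\{w=0\}$, we thus have
\[
 \Lambda(x,w)=\bigl(x+O(w),\ \mu w(1+O(w))\bigr).
\]
We linearize $\Lambda$ by Koenigs' method. Near $p$, the iterates $\Lambda^N=(x_N,w_N)$ satisfy $|w_N|\le\mu_1^N|w|$ for some $\mu_1<1$. Hence $x_{N+1}-x_N$ and $w_{N+1}/(\mu w_N)-1$ are $O(\mu_1^N|w|)$, so $(x_N,\mu^{-N}w_N)$ converges to a new coordinate system. Renaming it $(x,w)$, we have $D=\{w=0\}$ and
\[
 \Lambda(x,w)=(x,\mu w).
\]

Since $D$ is Oka, there is an entire map $\Phi\colon\C^{n-1}\to D$ with $\Phi(0)=p$ and $d\Phi_0$ invertible. By a change of the coordinate $x$ alone we can arrange that $\Phi(x)=(x,0)$ for small $x$. Let $V\subset V_0$ be a small coordinate polydisc around $p$ on which all these formulas hold. Since $\theta_0\circ\Lambda=\theta_1$, \eqref{eq:iff} shows that a holomorphic map $g\colon\Delta\times P\to V\setminus D$ belongs to $\Acal$ provided that $\Lambda^N\circ g\in\Acal$ for some $N\ge0$.

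Extend $\Phi$ by Lemma \ref{lem:tube} to a map $\Psi$ from a neighborhood of $\C^{n-1}\times\{0\}$ to $U$. For $(x,0)\in V$ and small $w$ it has the form
\[
 \Psi(x,w)=\bigl(x+O(w),\ w\,u(x,w)\bigr),\qquad u(x,0)\neq0 .
\]
Any holomorphic map $g\colon\Delta\times P\to V\setminus D$ can be written as $g=(g_1,u(g_1,0)e^\lambda)$ with $g_1$ and $\lambda$ holomorphic. We must show that $g\in\Acal$. By the Oka--Weil theorem we may assume that $g_1$ and $\lambda$ are polynomials. For large $N$, the map
\[
 G_N=\Psi(g_1,\mu^Ne^\lambda)
\]
is then holomorphic on all of $\Delta'\times P$ and has range in $\Omega$, so $G_N\in\Acal$. On $\Delta\times P$ we have $G_N=\Lambda^N\circ\tilde g_N$, where
\[
 \tilde g_N=\bigl(g_1+O(\mu^N),\ u(g_1,\mu^Ne^\lambda)\,e^\lambda\bigr)
\]
converges uniformly to $g$. For large $N$ the map $\tilde g_N$ has range in $V\setminus D$, and hence it belongs to $\Acal$. Therefore $g\in\Acal$.
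\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Oka}]
Let $\Omega=X\setminus L$ and $G=G(\Omega)$. By Theorem \ref{th:LAP} and Lemma \ref{lem:disc} (a) it suffices to show that $G=\Omega$.

Lemma \ref{lem:infinity}, applied with $U=Y\setminus L$, gives an open set $U'\supset D\setminus Z$ in $Y$ with $U'\setminus D\subset G$. Let $p\in Z$. Since $D$ is connected, $Z$ is nowhere dense in $D$. In a chart around $p$ in which $D$ is a hyperplane, choose a small vector $v$ tangent to $D$ such that the circle $p+b\D\cdot v$ misses $Z$. For $y\notin D$ close to $p$, the disc $y+\overline\D\cdot v$ lies in $\Omega$ and has boundary in $U'\setminus D$. Hence $y\in G$ by Lemma \ref{lem:disc} (b). Thus $G$ contains a punctured neighborhood of $D$, which means that $X\setminus G$ is compact.

Suppose that there is a point $x\in\Omega\setminus G$. As $L$ is $\Ocal(X)$-convex, there is a smooth strongly plurisubharmonic function $\sigma$ on $X$ with $\sigma<\sigma(x)$ on $L$. Its maximum on $X\setminus G$ is attained at a point $x_0\in\Omega\setminus G$. In coordinates $y$ centered at $x_0$ we have
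\[
 \sigma(y)\ge\sigma(x_0)+\Re q(y)+c|y|^2
\]
for small $y$, where $c>0$ and $q$ is a holomorphic polynomial with $q(0)=0$. Since $n\ge2$, the set $\{q=0\}$ contains arbitrarily small nonconstant holomorphic discs centered at $x_0$ whose boundaries miss $x_0$. The boundary of such a disc lies in $\Omega\cap\{\sigma>\sigma(x_0)\}\subset G$. Lemma \ref{lem:disc} (b) gives $x_0\in G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
As in \cite{AFRW,F19}, we alternately push the boundary of the image outwards and enlarge the domain of the map.

Let $s_D$ be the canonical section of $\Ocal_Y(D)$, and give this bundle a Hermitian metric of positive curvature. Then $\rho=-\log\|s_D\|^2$ is a strongly plurisubharmonic exhaustion function on $X$. It has no critical points near $D$, because $D$ is smooth. After a small perturbation on a compact set and the addition of a constant, $\rho$ is a Morse function whose critical values are all negative.

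For $c\ge0$ the domain $\Omega_c=\{\rho>c\}$ is Oka by Theorem \ref{th:Oka}. The critical points of $-\rho$ have index at least $n$, so the pair $(X,\Omega_c)$ is $(n-1)$-connected. We also set $\Omega_{-\infty}=X$. Fix a distance function on $X$, induced by a complete Riemannian metric, and a strongly plurisubharmonic Morse exhaustion function $\psi$ on $S$.

Call a holomorphic map {\em generic} on a compact subset of $S$ if it is an embedding there when $2d<n$, and an immersion with simple double points when $2d=n$. No condition is imposed when $2d>n$. Genericity is preserved by small perturbations on a neighborhood of the set. On a compact $\Ocal(S)$-convex set it can be achieved by an arbitrarily small perturbation (see \cite[Sects.\ 8.8 and 8.9]{Fbook}).

\smallskip\noindent{\em The induction step.}
Let $K\subset S$ be compact, and let $f\colon S\to X$ be holomorphic with $f(S\setminus\mathring K)\subset\Omega_c$. Here $c\ge0$, or else $c=-\infty$ and $2d\le n$. Let $c'>\max\{c,0\}$. We claim that there are an arbitrarily large sublevel set $K'$ of $\psi$, with $K\subset\mathring K'$, and a holomorphic map $f'\colon S\to X$ such that
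\begin{itemize}
\item[(1)] $f'(S\setminus\mathring K)\subset\Omega_c$ and $f'(S\setminus\mathring K')\subset\Omega_{c'}$,
\item[(2)] $f'$ is homotopic to $f$ through maps which are as close to $f$ as desired on $K$, and
\item[(3)] $f'$ is generic on $K$.
\end{itemize}

Choose large numbers $a<b$ such that $K\subset\{\psi<a\}$ and $[a,b]$ contains no critical value of $\psi$. Theorem \ref{th:push} applies to $f$ on $M=\{\psi<b\}$. It gives a proper holomorphic map $g\colon M\to X$ which is close to $f$ on $\{\psi\le a\}$ and maps $M\setminus\mathring K$ into $\Omega_c$. Take $K'=\{\psi\le a'\}$, with $a'\in(a,b)$ so close to $b$ that $g(bK')\subset\Omega_{c'}$. After a small perturbation on $K'$ we may assume that $g$ is generic there.

On $\{\psi\le a\}$ the maps $f$ and $g$ are joined by a small homotopy. This set is a strong deformation retract of $K'$, so the homotopy extends to one from $f|_{K'}$ to $g|_{K'}$, and then to a homotopy of maps $S\to X$ starting at $f$. Denote its endpoint again by $g$. Up to homotopy, $S\setminus\mathring K'$ is obtained from $bK'$ by attaching cells of dimension at most $d\le n-1$. Since $(X,\Omega_{c'})$ is $(n-1)$-connected, a homotopy fixed on $K'$ deforms $g$ to a map which takes $S\setminus\mathring K'$ into $\Omega_{c'}$. Theorem \ref{th:Okadomain}, applied with $K'$ and $\Omega_{c'}$, now gives $f'$. Conditions (1)--(3) hold if the approximations are close enough.

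\smallskip\noindent{\em Conclusion.}
Let $f$ be the continuous map in the theorem. If $2d\le n$, put $c_0=-\infty$ and let $K_0$ be the set, possibly empty, on which $f$ is to be approximated. Since $X$ is Oka, $f$ is homotopic to a holomorphic map $f_0\colon S\to X$ which is close to $f$ on $K_0$. If $2d>n$, put $c_0=0$ and $K_0=\varnothing$. Since $S$ has the homotopy type of a CW complex of dimension at most $n-1$, the map $f$ is homotopic to a map into $\Omega_0$, and hence to a holomorphic map $f_0\colon S\to\Omega_0$.

Set $c_j=j$ for $j\ge1$. The induction step yields compact sets $K_j\subset\mathring K_{j+1}$ exhausting $S$ and holomorphic maps $f_j\colon S\to X$ such that $f_{j+1}$ is generic on $K_j$, maps $S\setminus\mathring K_j$ into $\Omega_{c_j}$, and is homotopic to $f_j$ through maps which are $\epsilon_j$-close to $f_j$ on $K_j$. Each $\epsilon_j>0$ may be chosen after $f_j$ and $K_j$. If these numbers decrease fast enough, then $f_j$ converges to a holomorphic map $\tilde f\colon S\to X$ which is close to $f$ on $K_0$, is generic on every $K_j$, and satisfies $\rho\circ\tilde f>j-1$ on $K_{j+1}\setminus\mathring K_j$ for $j\ge1$. In particular, $\tilde f$ is proper. The concatenation of the homotopies converges uniformly on compacts and connects $f$ to $\tilde f$.
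\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
Theorems \ref{th:main} and \ref{th:Oka} show that (a) implies (b) and (d), and clearly (b) implies (c). Assume that $D$ has genus at least two. We show that (c) and (d) both fail.

Let $Y$ be the ambient surface, with a Hermitian metric. There is a neighborhood $U$ of $D$ such that the derivatives at $0$ of all holomorphic maps $\D\to U$ are uniformly bounded; otherwise Brody's lemma \cite{Brody} would produce a nonconstant entire curve in $D$. Thus $U$ is hyperbolically embedded in $Y$. Since $X\setminus L\subset U$ for every sufficiently large compact set $L$, (d) fails.

Suppose that $f\colon\C\setminus\Z\to X$ is proper and holomorphic. Then $f^{-1}(Y\setminus U)$ is a compact subset of $\C\setminus\Z$. Every holomorphic map from a punctured disc to $U$ extends holomorphically across the puncture as a map to $Y$ (see \cite[Theorem 6.3.7]{Kobayashi}). Hence $f$ extends to a map $\C\to Y$, and $f(\Z)\subset D$ by properness. The extended map takes a punctured neighborhood of $\infty$ into $U$, so it extends to $\PP^1$. The analytic set $f^{-1}(D)\subset\PP^1$ is then infinite but not all of $\PP^1$, which is impossible.
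\end{proof}

\end{document}
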